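# A sharp limit theorem for the distribution-of-distances statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weitkamp, Proksch, Tameling and Munk compare two metric measure spaces through the squared Wasserstein distance between their empirical distributions of pairwise distances. We find the null limit of this statistic for all compact metric measure spaces, with no regularity assumption. At the usual scale the statistic is tight if and only if one explicit integral is finite; otherwise it tends to infinity. Besides the known Gaussian quadratic form, the limit contains a second-order chaos term for each gap in the set of distances. When the limit vanishes, we find the limit at the next scale, again under a necessary and sufficient condition. We also treat trimming, other exponents, alternatives and the bootstrap.

## 1. Setting and previous results

Let $(\mathcal X,d,P)$ and $(\mathcal Y,d',P')$ be compact metric spaces of diameter at most $D$, with Borel probability measures of full support. Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ be independent i.i.d. samples from $P$ and $P'$. Put
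$$F(x)=\mathbb P(d(X_1,X_2)\le x),\qquad F_n(x)=\binom n2^{-1}\sum_{i<j}1\{d(X_i,X_j)\le x\},$$
and define $G,G_m$ likewise for $\mathcal Y$. For $p>1$ and $0\le\beta<1/2$ let
$$T_{p,\beta}(F,G)=\int_\beta^{1-\beta}|F^{-1}(t)-G^{-1}(t)|^p\,dt,\qquad \hat T_{p,\beta}=T_{p,\beta}(F_n,G_m),\qquad \hat T=\hat T_{2,0}.$$
The quantity $\frac12T_{p,0}(F,G)^{1/p}$ is a lower bound for the Gromov–Wasserstein distance [12]. Throughout,
$$n,m\to\infty,\qquad \frac n{n+m}\to\lambda\in(0,1),\qquad N=\frac{nm}{n+m},$$
and $\Rightarrow$ denotes convergence in distribution.

Weitkamp et al. [17, Theorem 2.4] prove that, when $F=G$, $N\hat T$ converges to the integral of a squared Gaussian process. They assume that $F$ is $C^1$ on its support and that
$$(F^{-1})'(t)\le c\,t^{\gamma_1}(1-t)^{\gamma_2},\qquad 0<t<1, \tag{1}$$
with $\gamma_1,\gamma_2>-1$. For $\beta>0$ they assume a continuous positive density near the trimmed range. Under these conditions they also prove asymptotic normality under alternatives, and bootstrap consistency for $\beta>0$.

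The most general extension we know is by Steinkamp, Rodríguez, Otte and Munk [16]. It covers several, possibly dependent, samples and all $p\ge1$, and includes a bootstrap. Its untrimmed null limit still requires a continuous density, positive inside its support, and (1) with $\gamma_i>-1/2-1/p$.

For an i.i.d. real sample, Bobkov and Ledoux [5] show that the expected $p$-th power of the Wasserstein distance is $O(n^{-p/2})$ exactly when the functional $J_p$ defined below is finite. The null limit theorem in the survey [2] assumes $J_p<\infty$ together with continuity and tail monotonicity of the density. Beare and Kaji [1] characterise convergence of the i.i.d. quantile process in $L^1$.

The untrimmed null conditions of [16, 17] imply $J_p<\infty$. We show that for pairwise distances even $J_2<\infty$ is not necessary, and we find the exact condition.

## 2. Results

### Notation

Let $\mu$ be the law with distribution function $F$, and let $Q=F^{-1}$. It may have atoms and a singular continuous part. Put $f(x)=F'(x)$ where a finite derivative exists, and $f(x)=0$ elsewhere. We use the conventions $0/0=0$ and $c/0=\infty$ for $c>0$.

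A *gap* is a bounded component $(u_j,v_j)$ of $\mathbb R\setminus\operatorname{supp}\mu$. Its length is $\ell_j=v_j-u_j$. Its *level* $t_j\in(0,1)$ is the value of $F$ on it. Distinct gaps have distinct levels.

Define
$$\phi_x(z)=P\{w:d(z,w)\le x\}-F(x),$$
$$\psi_x(z,w)=1\{d(z,w)\le x\}-F(x)-\phi_x(z)-\phi_x(w).$$
Let $\sigma_X^2(x)=\|\phi_x\|^2_{L^2(P)}$. This is the variance of the mass of a ball of radius $x$ with random centre. By orthogonality,
$$F(x)(1-F(x))=2\sigma_X^2(x)+\|\psi_x\|^2_{L^2(P\otimes P)}. \tag{2}$$

Let $(e_k)$ be an orthonormal basis of the centred functions in $L^2(P)$, and let $\xi_k$ be i.i.d. standard normal. Define
$$\mathbb G_X(x)=2\sum_k\langle\phi_x,e_k\rangle\xi_k,\qquad \mathbb K_X(x)=\sum_{k,l}\langle\psi_x,e_k\otimes e_l\rangle(\xi_k\xi_l-\delta_{kl}).$$
Both series converge in mean square in $L^2[0,D]$. The process $\mathbb K_X$ is constant on the $j$-th gap; call its value $\mathbb K_{X,j}$. Define $\sigma_Y$ and an independent pair $(\mathbb G_Y,\mathbb K_Y)$ likewise, and put
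$$\mathbb G=\sqrt{1-\lambda}\,\mathbb G_X-\sqrt\lambda\,\mathbb G_Y,\qquad \mathbb K=(1-\lambda)\mathbb K_X-\lambda\mathbb K_Y.$$

Finally, let $S_\beta=\{x:\beta<F(x)<1-\beta\}$ and
$$I_p^X(\beta)=\int_{S_\beta}\frac{\sigma_X^p}{f^{p-1}}\,dx,\qquad J_p(\beta)=\int_{S_\beta}\frac{(F(1-F))^{p/2}}{f^{p-1}}\,dx.$$
When $F=G$, write $I_p(\beta)=I_p^X(\beta)+I_p^Y(\beta)$. We omit the argument when $\beta=0$. By (2), $I_p^X\le J_p$.

### The null limit

**Theorem 1.** *Assume only that $F=G$. Then, as random variables in $[0,\infty]$,*
$$N\hat T\ \Rightarrow\ \Xi:=\int\frac{\mathbb G(x)^2}{f(x)}\,dx+\sum_j\ell_j^2\,|\mathbb K_j|.$$
*If $I_2=\infty$, then $\Xi=\infty$ almost surely. If $I_2<\infty$, then $\Xi<\infty$ almost surely, and*
$$N\,\mathbb E\hat T\le16I_2+8D^2\qquad\text{for all }n,m\ge2.$$

Thus $I_2<\infty$, tightness of $N\hat T$, convergence to a finite limit, and boundedness of the means are all equivalent. Section 6 gives a space with $I_2<\infty=J_2$ for which both terms of $\Xi$ are present.

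The limit $\Xi$ vanishes for spheres, for example. The next theorem covers all such cases.

**Theorem 2.** *Assume $F=G$. Then $\Xi=0$ almost surely if and only if there are no gaps and $\sigma_X=\sigma_Y=0$ a.e. Whenever $\sigma_X=\sigma_Y=0$ a.e.,*
$$N^2\hat T\ \Rightarrow\ \int\frac{\mathbb K(x)^2}{f(x)}\,dx\qquad\text{in }[0,\infty].$$
*This limit has mean $2(\lambda^2+(1-\lambda)^2)J_2$. It is almost surely finite if $J_2<\infty$, and almost surely infinite otherwise.*

### Trimming and other exponents

Let $\kappa(t)=\min(\max(t,\beta),1-\beta)$, and let
$$\dot\kappa_t(b)=\lim_{s\downarrow0}\frac{\kappa(t+sb)-\kappa(t)}s.$$
This equals $b$ for $t\in(\beta,1-\beta)$ and $0$ for $t\notin[\beta,1-\beta]$.

**Theorem 3.** *Assume $F=G$, $p>1$ and $0\le\beta<1/2$.*

*(a) If $I_p(\beta)=\infty$, then $N^{p/2}\hat T_{p,\beta}\to\infty$ in probability.*

*(b) Let $0\le\beta'<\beta$, or $\beta'=\beta=0$. Suppose that $p\le2$ and $I_p(\beta')<\infty$, or that $p>2$ and $J_p(\beta')<\infty$. Then*
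$$N^{p/2}\hat T_{p,\beta}\Rightarrow\int_{S_\beta}\frac{|\mathbb G|^p}{f^{p-1}}\,dx+1_{\{p=2\}}\sum_j\ell_j^2\,\big|(1-\lambda)\dot\kappa_{t_j}(\mathbb K_{X,j})-\lambda\dot\kappa_{t_j}(\mathbb K_{Y,j})\big|,$$
*and the limit is almost surely finite.*

For $1<p\le2$ this settles $\beta=0$ and all but at most one positive value of $\beta$. For $p>2$ the necessary and sufficient conditions do not match, although the sufficient one is weaker than that of [16].

### Alternatives and the bootstrap

**Theorem 4.** *For arbitrary $\mathcal X,\mathcal Y$, $p>1$ and $0\le\beta<1/2$, the sequence $\sqrt N(\hat T_{p,\beta}-T_{p,\beta}(F,G))$ converges in distribution, with limit given by (13) below.*

*Suppose that $F$ and $G$ share no gap level in $(\beta,1-\beta)$, and that neither has a gap at level $\beta$ or $1-\beta$. Then, with $\rho(s)=p|s|^{p-1}\operatorname{sgn}s$, the limit is the centred normal variable*
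$$\sqrt{1-\lambda}\int_{\beta<F<1-\beta}\rho\big(G^{-1}(F(x))-x\big)\mathbb G_X(x)\,dx+\sqrt\lambda\int_{\beta<G<1-\beta}\rho\big(F^{-1}(G(y))-y\big)\mathbb G_Y(y)\,dy.$$

This removes the regularity assumptions of [17, Theorem 2.7]. Its proof is a first-order delta method in the spirit of [10]. The main novelty of the paper lies in Theorems 1–3.

**Theorem 5.** *Suppose that $I_2^X<\infty$ and that $\mu$ has no gaps; the latter is automatic if $\mathcal X$ is connected. Let $F_k^*$ be the empirical distance distribution of $k$ points drawn with replacement from $X_1,\dots,X_n$, where $k\to\infty$ and $k=O(n)$. Then the conditional law of $kT_{2,0}(F_k^*,F_n)$ converges weakly, in probability, to the law of $\int\mathbb G_X^2/f$.*

*If also $I_2^X>0$, consider the test that rejects when $N\hat T$ exceeds the bootstrap $(1-\alpha)$-quantile. It has asymptotic level $\alpha$ when the spaces are isomorphic, and is consistent when $F\ne G$.*

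## 3. A deterministic expansion

In this section all distribution functions belong to probability measures on $[0,D]$. Perturbations are extended by zero outside $[0,D]$.

Let $E=\{f>0\}$. The singular part of $\mu$ gives no mass to points where $F$ has a finite derivative, so $\mu|_E=f\,dx$. For $x\in E$ we have $0<F(x)<1$, and $Q(t)=x$ if and only if $t=F(x)$. Hence, for Borel $g\ge0$,
$$\int_{\{t:\,Q(t)\in E\}}g(t,Q(t))\,dt=\int_Eg(F(x),x)f(x)\,dx. \tag{3}$$

Let $\mathcal H_p$ be the separable Banach space with norm
$$\|a\|_{\mathcal H_p}=\Big(\int\frac{|a|^p}{f^{p-1}}\,dx\Big)^{1/p}.$$
Its elements vanish a.e. off $E$, and $\|a\|_1\le\|a\|_{\mathcal H_p}$ by Hölder's inequality. This is the negative Sobolev norm that linearises the Wasserstein distance; see [13], and [8] for its use in limit theorems for smoothed measures.

We use the following identity; for $p=2$, $\beta=0$ see [5, Section 2]. For distribution functions $H,H'$,
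$$T_{p,\beta}(H,H')=p(p-1)\iint|y-x|^{p-2}\Big(\operatorname{sgn}(y-x)\big[\kappa(H(x))-\kappa(H'(y))\big]\Big)_+dy\,dx. \tag{4}$$
To prove it, write $(v-u)_+^p=p(p-1)\iint_{u\le x<y<v}(y-x)^{p-2}\,dy\,dx$. For $x<y$, the conditions $H^{-1}(t)\le x$ and $y<H'^{-1}(t)$ say that $H'(y)<t\le H(x)$. Integrate over $t\in(\beta,1-\beta)$ and add the symmetric term. The integrand in (4) vanishes off $[0,D]^2$.

We also need the elementary identity
$$p(p-1)\int_{\mathbb R}|s|^{p-2}\big(\operatorname{sgn}(s)(c-s\theta)\big)_+ds=\frac{|c|^p}{\theta^{p-1}},\qquad c\in\mathbb R,\ \theta\ge0. \tag{5}$$

Below, $\varepsilon=\varepsilon_n>0$ tends to zero.

**Lemma 6.** *Suppose $(H_n-F)/\varepsilon\to a$ in $L^1$. Then every subsequence has a further subsequence along which, for a.e. $x$,*
$$\frac{H_n(x+\varepsilon s)-F(x)}\varepsilon\to a(x)+sf(x)\qquad\text{for all }s\in\mathbb R. \tag{6}$$
*If also $(H_n'-F)/\varepsilon\to a'$ in $L^1$, then*
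$$\liminf\varepsilon^{-p}T_{p,\beta}(H_n,H_n')\ge\int_{S_\beta}\frac{|a-a'|^p}{f^{p-1}}\,dx.$$

*Proof.* Let $c_n=(H_n-F)/\varepsilon$. By continuity of translation, $c_n(\cdot+\varepsilon s)\to a$ in $L^1$ for each $s$. Along a diagonal subsequence the convergence holds a.e., for all rational $s$. Since $F$ is differentiable a.e., (6) follows for rational $s$. The left side of (6) is monotone in $s$ and the right side is continuous, so (6) holds for all $s$.

For the second claim, pass to a subsequence that attains the lower limit and satisfies (6) for both sequences. Substitute $y=x+\varepsilon s$ in (4). For $x\in S_\beta$, the map $\kappa$ is the identity near $F(x)$. Fatou's lemma and (5) give the claim. ∎

The next inequality measures one part of a perturbation in $\mathcal H_p$ and the rest in unweighted $L^1$. This splitting is what lets us dispense with $J_p$. For $h=0$ and $p=2$, inequality (9) is known [11, 13].

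Fix $H$ and let $W^p=T_{p,0}(F,H)$. By (4), $W^p=\int w(x)\,dx$, where
$$w(x)=p(p-1)\int|y-x|^{p-2}\big(\operatorname{sgn}(y-x)[F(x)-H(y)]\big)_+dy.$$
The set of $y$ where this integrand is positive is empty or an interval with endpoint $x$. Let $r(x)\le D$ be its length.

**Lemma 7.** *We have*
$$w(x)\le p\,r(x)^{p-1}|H(x)-F(x)|. \tag{7}$$
*If $H-F=g+h$ a.e., with $g\in\mathcal H_p$ and $h\in L^1$, then for every Borel set $B$,*
$$\int_Bw\le pW^{p-1}\|g1_B\|_{\mathcal H_p}+pD^{p-1}\|h1_B\|_1. \tag{8}$$
*Consequently,*
$$W^p\le p^p\|g\|_{\mathcal H_p}^p+p^2D^{p-1}\|h\|_1. \tag{9}$$

*Proof.* On the interval defining $r(x)$, the value $H(y)$ lies between $H(x)$ and $F(x)$. This gives (7).

For $x\in E$, that interval lies between $x$ and $H^{-1}(F(x))$. By (3),
$$\int r^pf\,dx\le\int_E|H^{-1}(F(x))-x|^pf(x)\,dx\le W^p.$$
Insert $|H-F|\le|g|+|h|$ in (7). Hölder's inequality for the first term and $r\le D$ for the second give (8).

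For (9), take $B=\mathbb R$ and use Young's inequality $pW^{p-1}s\le\frac{p-1}pW^p+\frac1p(ps)^p$. ∎

Call a sequence of distribution functions $H_n$ *admissible with data $(a,b)$* if their measures are carried by $\operatorname{supp}\mu$ and
$$H_n=F+\varepsilon a_n+\varepsilon^pb_n\ \text{ a.e.},\qquad a_n\to a\text{ in }\mathcal H_p,\qquad b_n\to b\text{ weakly in }L^2[0,D].$$
On the $j$-th gap, $H_n$ is constant and $a_n=0$. So $b_n$ and $b$ equal constants $b_{n,j}$ and $b_j$ there, and $b_{n,j}\to b_j$. Moreover $\sum_j\ell_j^p|b_j|\le D^{p-1}\|b\|_1<\infty$.

**Proposition 8.** *If $H_n$ and $H_n'$ are admissible with data $(a,b)$ and $(a',b')$, then*
$$\varepsilon^{-p}T_{p,\beta}(H_n,H_n')\to\int_{S_\beta}\frac{|a-a'|^p}{f^{p-1}}\,dx+\sum_j\ell_j^p\,|\dot\kappa_{t_j}(b_j)-\dot\kappa_{t_j}(b_j')|.$$

*Proof.* The norms $\|b_n\|_2$ are bounded and $p>1$, so $(H_n-F)/\varepsilon\to a$ in $L^1$. In particular $H_n\to F$ at continuity points of $F$. By the subsequence principle we may assume (6) for both sequences.

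**Step 1: the distance from $H_n$ to $F$.** We show that
$$\varepsilon^{-p}T_{p,0}(F,H_n)\to\|a\|_{\mathcal H_p}^p+\sum_j\ell_j^p|b_j|. \tag{10}$$

Let $w_n,r_n$ be the functions $w,r$ for $H=H_n$. By (9), the left side of (10) is bounded. Then (8) gives
$$\int_B\varepsilon^{-p}w_n\le C\|a_n1_B\|_{\mathcal H_p}+C|B|^{1/2}.$$
Since $a_n$ converges in $\mathcal H_p$, the functions $\varepsilon^{-p}w_n$ are uniformly integrable on $[0,D]$. It therefore suffices to find their limit in measure. They vanish outside the convex hull of $\operatorname{supp}\mu$, which leaves three regions.

*On $E$.* Let $x\in E$ satisfy (6), and substitute $y=x+\varepsilon s$ in $w_n(x)$. Choose $M>|a(x)|/f(x)$. By (6) at $s=\pm M$ and monotonicity, the rescaled integrand eventually vanishes for $|s|>M$ and is at most $C|s|^{p-2}$ for $|s|\le M$. Dominated convergence and (5) give
$$\varepsilon^{-p}w_n(x)\to|a(x)|^p/f(x)^{p-1}.$$

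*On $\operatorname{supp}\mu\setminus E$.* Discard the countably many endpoints of components of $\mathbb R\setminus\operatorname{supp}\mu$. Each remaining $x$ satisfies $F(x-\delta)<F(x)<F(x+\delta)$ for all $\delta>0$. Hence $r_n(x)\to0$. Since $a_n=0$ a.e. on this region, (7) gives $\varepsilon^{-p}w_n\le p\,r_n^{p-1}|b_n|$. By Cauchy–Schwarz and bounded convergence, this tends to zero in $L^1$ of the region.

*On a gap $(u_j,v_j)$.* Suppose $b_{n,j}>0$. Integrating over $y\in(u_j,x)$ for the lower bound, and using (7) for the upper bound, we get
$$p(x-u_j)^{p-1}b_{n,j}\le\varepsilon^{-p}w_n(x)\le p\,r_n(x)^{p-1}b_{n,j}.$$
Since $F(u_j-\delta)<t_j$ for all $\delta>0$, we have $r_n(x)\le x-u_j+o(1)$ along such $n$. The case $b_{n,j}<0$ is symmetric, and $w_n(x)=0$ if $b_{n,j}=0$. Thus
$$\varepsilon^{-p}w_n(x)\to p(x-u_j)^{p-1}(b_j)_++p(v_j-x)^{p-1}(-b_j)_+.$$
The integral of this limit over the gap is $\ell_j^p|b_j|$.

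Vitali's theorem now gives (10).

**Step 2: an expansion of the quantile function.** On $(0,1)$ put
$$Z_n=\frac{H_n^{-1}-Q}\varepsilon,\qquad A=\{t:Q(t)\in E\},\qquad Z=-1_A\cdot\Big(\frac af\Big)\circ Q.$$
By (6) and (3), $Z_n\to Z$ a.e. on $A$, and $\|Z\|_p=\|a\|_{\mathcal H_p}$. The rest of the limit in (10) comes from narrow spikes at the gap levels. Fix $L\in\mathbb N$ and set
$$V_n=-\varepsilon^{-1}\sum_{j\le L}\ell_j\big(1_{(0,\,t_j+\varepsilon^pb_{n,j}]}-1_{(0,\,t_j]}\big).$$
For large $n$ the summands have disjoint supports. Hence $V_n\to0$ a.e. and $\|V_n\|_p^p\to\sum_{j\le L}\ell_j^p|b_j|$.

If $t_j<t\le t_j+\varepsilon^pb_{n,j}$, then $H_n^{-1}(t)\le u_j$ and $Q(t)\ge v_j$. If $t_j+\varepsilon^pb_{n,j}<t\le t_j$, then $H_n^{-1}(t)\ge v_j$ and $Q(t)\le u_j$. So wherever $V_n\ne0$, the function $Z_n$ has the sign of $V_n$ and $|Z_n|\ge|V_n|$. It follows that $|Z_n-V_n|^p\le|Z_n|^p-|V_n|^p$ everywhere. By (10),
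$$\limsup\|Z_n-V_n\|_p^p\le\|Z\|_p^p+\sum_{j>L}\ell_j^p|b_j|.$$

The Brezis–Lieb lemma [6] states that if $g_n\to g$ a.e. and $(g_n)$ is bounded in $L^p$, then $\|g_n\|_p^p-\|g_n-g\|_p^p\to\|g\|_p^p$. Apply it on $A$ to $g_n=Z_n-V_n$. Since $Z=0$ off $A$, we obtain
$$\limsup\|Z_n-Z-V_n\|_p^p\le\sum_{j>L}\ell_j^p|b_j|. \tag{11}$$

**Step 3: two sequences.** Define $Z_n',Z',V_n'$ from $H_n'$. Since $V_n-V_n'\to0$ a.e., the Brezis–Lieb lemma gives
$$\int_\beta^{1-\beta}|Z-Z'+V_n-V_n'|^p=\int_\beta^{1-\beta}|Z-Z'|^p+\int_\beta^{1-\beta}|V_n-V_n'|^p+o(1).$$
By (3), the first term on the right is $\int_{S_\beta}|a-a'|^p/f^{p-1}$. For large $n$ the second equals
$$\sum_{j\le L}\ell_j^p\,\varepsilon^{-p}\big|\kappa(t_j+\varepsilon^pb_{n,j})-\kappa(t_j+\varepsilon^pb_{n,j}')\big|,$$
which tends to $\sum_{j\le L}\ell_j^p|\dot\kappa_{t_j}(b_j)-\dot\kappa_{t_j}(b_j')|$.

Finally, $\varepsilon^{-p}T_{p,\beta}(H_n,H_n')=\int_\beta^{1-\beta}|Z_n-Z_n'|^p$. Apply Minkowski's inequality and (11) for both sequences, and let $L\to\infty$. ∎

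## 4. The random perturbation

This section and the proofs of Theorems 1–4 use only that $d$ and $d'$ are symmetric Borel functions with values in $[0,D]$.

Almost surely all sample distances lie in $\operatorname{supp}\mu$. Hoeffding's decomposition is $F_n-F=L_n+R_n$, where
$$L_n(x)=\frac2n\sum_i\phi_x(X_i),\qquad R_n(x)=\binom n2^{-1}\sum_{i<j}\psi_x(X_i,X_j).$$
By orthogonality and (2),
$$\mathbb EL_n(x)^2=\frac{4\sigma_X^2(x)}n,\qquad \mathbb ER_n(x)^2=\frac{2\|\psi_x\|^2}{n(n-1)}\le\frac{4F(x)(1-F(x))}{n^2}\le\frac1{n^2}. \tag{12}$$

**Lemma 9.**

*(i) $(\sqrt nL_n,nR_n)\Rightarrow(\mathbb G_X,\mathbb K_X)$ in $L^2[0,D]\times L^2[0,D]$.*

*(ii) If $1<p\le2$ and $I_p^X<\infty$, the same holds in $\mathcal H_p\times L^2[0,D]$.*

*(iii) If $J_2<\infty$, then $nR_n\Rightarrow\mathbb K_X$ in $\mathcal H_2$.*

*(iv) If $p>2$ and $J_p<\infty$, then $\sqrt n(F_n-F)\Rightarrow\mathbb G_X$ in $\mathcal H_p$.*

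*Proof.* Each part uses the approximation theorem for weak convergence [4, Theorem 3.2].

(i) This is the classical argument of [14]. Truncate the expansions of $\phi$ and $\psi$ to $e_1,\dots,e_M$. The central limit theorem and the law of large numbers give, jointly for $k,l\le M$,
$$\frac1{\sqrt n}\sum_ie_k(X_i)\Rightarrow\xi_k,\qquad \frac1{n-1}\sum_{i\ne j}e_k(X_i)e_l(X_j)\Rightarrow\xi_k\xi_l-\delta_{kl}.$$
The variance identities in (12) apply to the remainders. So the truncation errors tend to zero in mean square as $M\to\infty$, uniformly in $n$.

(ii) The map $\pi_Mc=c\,1_{\{f>1/M\}}$ is continuous from $L^2[0,D]$ to $\mathcal H_p$. By Jensen's inequality and (12), $L_n\in\mathcal H_p$ almost surely, and
$$\sup_n\mathbb E\|\sqrt n(L_n-\pi_ML_n)\|^p_{\mathcal H_p}\le2^p\int_{\{f\le1/M\}}\frac{\sigma_X^p}{f^{p-1}}\,dx\to0\qquad(M\to\infty).$$
Here we used that $I_p^X<\infty$ forces $\sigma_X=0$ a.e. on $\{f=0\}$. The same bound holds for $\mathbb G_X$, so (ii) follows from (i).

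(iii) Argue as in (ii), using the bound for $R_n$ in (12).

(iv) Put $c_n=\sqrt n(F_n-F)$ and $v=F(1-F)$. Almost surely $c_n=0$ a.e. on $\{v=0\}$.

Consider first the lower tail $\{0<F\le1/n\}$. Let $\theta(s)=s^{-1/2}1\{s\le1/n\}$ and $d_{ij}=d(X_i,X_j)$. For $x$ in this tail,
$$\frac{1\{d_{ij}\le x\}}{\sqrt{F(x)}}\le\theta(F(d_{ij})).$$
The function $\theta$ is nonincreasing and $\mathbb P(F(d_{ij})\le s)\le s$, so the right side has mean at most $2/\sqrt n$. Thus the supremum of $|c_n|/\sqrt F$ over the tail has mean at most $3$. Consequently,
$$\int_{\{0<F\le1/n\}}\frac{|c_n|^p}{f^{p-1}}\le O_{\mathbb P}(1)\int_{\{0<F\le1/n\}}\frac{F^{p/2}}{f^{p-1}}=o_{\mathbb P}(1).$$
The upper tail is handled in the same way, with $1-F(d_{ij}-)$ in place of $F(d_{ij})$.

On the remaining set $C_n=\{1/n<F<1-1/n\}$ we have $v\ge1/(2n)$. By Hoeffding's representation [9], $F_n$ is an average over permutations of empirical distribution functions of $\lfloor n/2\rfloor$ independent distances. Jensen's and Rosenthal's inequalities give, for $q\ge2$ and $x\in C_n$,
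$$\mathbb E|c_n(x)|^q\le C_q\big(v^{q/2}+n^{1-q/2}v\big)\le C_q'\,v^{q/2}.$$
Together with the tail bounds, this shows that $c_n\in\mathcal H_p$ almost surely.

Now let $\pi_Mc=1_{\{f>1/M\}}\max(-M,\min(c,M))$. This map is continuous from $L^2[0,D]$ to $\mathcal H_p$, and $|c-\pi_Mc|\le|c|$. The moment bounds with $q=p$ and $q=2p$ give
$$\mathbb E\int_{C_n}\frac{|c_n-\pi_Mc_n|^p}{f^{p-1}}\le C\int\frac{v^{p/2}}{f^{p-1}}\big(1_{\{f\le1/M\}}+M^{-p}\big),$$
which tends to zero as $M\to\infty$. Finally, $\mathbb E\|\mathbb G_X\|_{\mathcal H_p}^p\le CJ_p$, so $\pi_M\mathbb G_X\to\mathbb G_X$ in $\mathcal H_p$ almost surely. Thus (iv) follows from (i). ∎

The next lemma is a standard argument of Jeulin type.

**Lemma 10.** *Let $V$ be $\mathbb G$ or $\mathbb K$, and let $s(x)^2=\mathbb EV(x)^2$. If $\int_{S_\beta}s^p/f^{p-1}=\infty$, then $\int_{S_\beta}|V|^p/f^{p-1}=\infty$ almost surely.*

*Proof.* The Carbery–Wright inequality [7] gives $\mathbb P(|U|<\eta\|U\|_2)\le C\sqrt\eta$, with an absolute constant $C$, for every polynomial $U$ of degree at most two in Gaussian variables. The inequality passes to $L^2$ limits, so it holds for $V(x)$.

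Suppose that $\Omega=\{\int_{S_\beta}|V|^p/f^{p-1}\le M\}$ has probability $\delta>0$. Choose $\eta>0$ with $C\sqrt\eta\le\delta/2$. Then $\mathbb E[1_\Omega|V(x)|^p]\ge\frac\delta2\eta^ps(x)^p$. Tonelli's theorem gives $M\ge\frac\delta2\eta^p\int_{S_\beta}s^p/f^{p-1}=\infty$, a contradiction. ∎

## 5. Proofs of the theorems

We apply Section 3 pathwise through Skorokhod's representation theorem. All spaces involved are separable Banach spaces. Being a.e. equal to the distribution function of a measure on $\operatorname{supp}\mu$ is a closed condition in $L^1[0,D]$, so the representation preserves it. Note that $N/n\to1-\lambda$ and $N/m\to\lambda$.

**Proof of Theorem 3.** (a) By Lemma 9(i),
$$\sqrt N(F_n-F,\,G_m-F)\Rightarrow(\sqrt{1-\lambda}\,\mathbb G_X,\sqrt\lambda\,\mathbb G_Y)\qquad\text{in }L^1\times L^1.$$
In a Skorokhod representation, Lemma 6 gives $\liminf N^{p/2}\hat T_{p,\beta}\ge\int_{S_\beta}|\mathbb G|^p/f^{p-1}$. Since $\mathbb E\mathbb G^2=4(1-\lambda)\sigma_X^2+4\lambda\sigma_Y^2$, this lower bound is almost surely infinite by Lemma 10.

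(b) Suppose first that $\beta'=0$, and take $\varepsilon=N^{-1/2}$.

For $p\le2$, put $a_n=\sqrt NL_n$ and $b_n=N^{p/2}R_n$. By Lemma 9(ii),
$$(a_n,b_n)\Rightarrow\big(\sqrt{1-\lambda}\,\mathbb G_X,\ 1_{\{p=2\}}(1-\lambda)\mathbb K_X\big).$$
For $p>2$, put $a_n=\sqrt N(F_n-F)$ and $b_n=0$, and use Lemma 9(iv). Do the same for the independent second sample. Proposition 8 gives the result.

For $\beta'>0$, choose $\gamma\in(\beta',\beta)$ and put $y_0=Q(\gamma)$, $y_1=Q(1-\gamma)$. Replace $d$ by $\min(\max(d,y_0),y_1)$, and likewise $d'$. This leaves $F,\phi,\psi$ unchanged on $[y_0,y_1)$, and the new $F$ is $0$ or $1$ elsewhere. We have
$$\{\beta\le F\le1-\beta\}\subset[y_0,y_1)\subset S_{\beta'}.$$
So the new kernels satisfy the hypothesis with $\beta'=0$, and the claimed limit is unchanged.

With probability tending to one, $F_n(y_0-)<\beta$ and $F_n(y_1)>1-\beta$, and likewise for $G_m$. On this event the replacement changes neither $\kappa\circ F_n$ nor $\kappa\circ G_m$. By (4), it does not change $\hat T_{p,\beta}$. ∎

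**Proof of Theorem 1.** The convergence and the dichotomy follow from Theorem 3 with $p=2$, $\beta=0$, and from Lemma 10.

For the mean, apply (9) with $g=L_n$ and $h=R_n$. By (12),
$$\mathbb ET_{2,0}(F,F_n)\le\frac{16I_2^X+4D^2}n,$$
and likewise for $G_m$. The triangle and Cauchy–Schwarz inequalities give $N\hat T\le nT_{2,0}(F,F_n)+mT_{2,0}(F,G_m)$. Take expectations. ∎

**Proof of Theorem 2.** The integral in $\Xi$ vanishes almost surely exactly when $\sigma_X=\sigma_Y=0$ a.e. In that case (2) gives
$$\mathbb E\mathbb K(x)^2=2(\lambda^2+(1-\lambda)^2)F(x)(1-F(x))\qquad\text{for a.e. }x.$$
This is positive on every gap, which proves the first assertion. It also gives the formula for the mean.

If $\sigma_X=\sigma_Y=0$ a.e., then $F_n-F=R_n$ a.e., and likewise for $G_m$. Take $\varepsilon=1/N$, $a_n=NR_n$ and $b_n=0$. If $J_2<\infty$, apply Lemma 9(iii) and Proposition 8. If $J_2=\infty$, apply Lemmas 9(i), 6 and 10. ∎

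**Proof of Theorem 4.** The right side of (4), integrated over $[0,D]^2$, defines a Lipschitz functional on $L^1[0,D]\times L^1[0,D]$, because $\sup_{x\in[0,D]}\int_0^D|y-x|^{p-2}dy<\infty$. Put
$$\Delta=\operatorname{sgn}(y-x)\big[\kappa(F(x))-\kappa(G(y))\big],\qquad \dot\Delta=\operatorname{sgn}(y-x)\big[\dot\kappa_{F(x)}(a(x))-\dot\kappa_{G(y)}(a'(y))\big].$$
By dominated convergence, the one-sided derivative of the functional at $(F,G)$ in the direction $(a,a')$ is
$$p(p-1)\iint_{[0,D]^2}|y-x|^{p-2}\big(1_{\{\Delta>0\}}\dot\Delta+1_{\{\Delta=0\}}\dot\Delta_+\big)\,dy\,dx. \tag{13}$$
For a Lipschitz functional, this is a Hadamard directional derivative. Lemma 9(i) and the delta method [15] give convergence to (13) with $a=\sqrt{1-\lambda}\,\mathbb G_X$ and $a'=\sqrt\lambda\,\mathbb G_Y$.

Now assume the conditions on gap levels. Since $\mathbb G_X=0$ where $F\in\{0,1\}$, we have $\dot\kappa_F(a)=a1_{\{\beta<F<1-\beta\}}$ a.e., and likewise for $G$. The set $\{(x,y):F(x)=G(y)\in(\beta,1-\beta)\}$ is null by Fubini's theorem. So the second term of (13) vanishes.

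For a.e. $x\in S_\beta$, the value $F(x)$ is not a gap level of $G$. For such $x$, the set $\{y:\Delta>0\}$ is, up to endpoints, the interval between $x$ and $G^{-1}(F(x))$. Integration in $y$ gives the coefficient $\rho(G^{-1}(F(x))-x)$ of $a(x)$. The coefficient of $a'(y)$ follows by symmetry. ∎

**Proof of Theorem 5.** Write $F_k^*-F=L_k^*+R_k^*$, evaluating the same kernels $\phi,\psi$ at the resampled points. All resampled distances lie in $\operatorname{supp}\mu$, since $0\in\operatorname{supp}\mu$.

*The linear part.* The random function $\phi(X_1):x\mapsto\phi_x(X_1)$ is square integrable in the Hilbert space $\mathcal H_2$. For every finite-rank orthogonal projection $\Pi$, the bootstrap central limit theorem [3] applies to $\Pi\sqrt k(L_k^*-L_n)$. Moreover,
$$\mathbb E\|(1-\Pi)\sqrt k(L_k^*-L_n)\|_{\mathcal H_2}^2\le4\,\mathbb E\|(1-\Pi)\phi(X_1)\|_{\mathcal H_2}^2,$$
which can be made arbitrarily small. Hence the conditional law of $\sqrt k(L_k^*-L_n)$ in $\mathcal H_2$ converges in probability to that of $\mathbb G_X$. Since $k=O(n)$, both $\sqrt kL_n$ and $\sqrt kL_k^*$ are tight in $\mathcal H_2$.

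*The remainder.* Expand $\mathbb ER_k^*(x)^2$ and condition on the resampled indices. A product of two factors $\psi_x$ has mean zero if some observation occupies exactly one of its four arguments. For disjoint pairs of draws, this fails with probability at most $3/n^2$. For pairs sharing one draw, it fails with probability at most $2/n$. As $|\psi|\le2$,
$$\mathbb ER_k^*(x)^2\le C\big(n^{-2}+(kn)^{-1}+k^{-2}\big)\le C'k^{-2}.$$
So $\|kR_k^*\|_2$ is bounded in probability. By (12), so is $\|kR_n\|_2$.

*Conclusion.* There are no gaps, so the sum in Proposition 8 is empty. By extracting subsequences, that proposition shows that
$$\varepsilon^{-2}T_{2,0}(H_n,H_n')-\|a_n-a_n'\|_{\mathcal H_2}^2\to0$$
uniformly when $a_n,a_n'$ range over a compact subset of $\mathcal H_2$ and $b_n,b_n'$ over a bounded subset of $L^2$. Taking $\varepsilon=k^{-1/2}$ gives
$$kT_{2,0}(F_k^*,F_n)=\|\sqrt k(L_k^*-L_n)\|_{\mathcal H_2}^2+o_{\mathbb P}(1).$$
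This proves the first claim.

For isomorphic spaces, $\Xi$ has the law of $\|\mathbb G_X\|_{\mathcal H_2}^2$. If $I_2^X>0$, this is a nonzero weighted sum of independent $\chi_1^2$ variables. Its distribution function is continuous, so the level tends to $\alpha$. If $F\ne G$, then $N\hat T\to\infty$ in probability, while the critical value stays bounded in probability. ∎

## 6. Examples

**Two separated squares.** Give $[0,1]^2\cup([5,6]\times[0,1])$ the supremum metric and the uniform measure. This is Example 2.1(3) of [17], presented there as a space outside their theory. Its only gap is $(1,4)$, so $J_2=\infty$.

Every ball with radius in the gap has mass $1/2$, so $\sigma_X=0$ there. On each of $(0,1)$ and $(4,6)$ we have $f=U'/2$ and $\sigma_X^2\le U(1-U)/4$. Here $U(x)=(2x-x^2)^2$ on the first interval, and $U$ is the symmetric triangular distribution function on the second. In both cases $U(1-U)/U'$ is bounded, so $I_2^X<\infty$.

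Let $e=\pm1$ label the squares. On the gap $\psi_x=\frac12e\otimes e$, so $\mathbb K_{X,1}=(\xi^2-1)/2$ with $\xi$ standard normal. By reflection symmetry, every $\phi_x$ is orthogonal to $e$. For two samples of size $n$ from this space, Theorem 1 gives
$$\frac n2\hat T\Rightarrow\int\frac{\mathbb G^2}f\,dx+\frac94\,|\xi^2-\xi'^2|,$$
where $\xi,\xi'$ are standard normal and $\mathbb G,\xi,\xi'$ are independent. If the squares are given unequal positive masses, then $\sigma_X>0$ on the gap, and $n\hat T\to\infty$ in probability.

**The circle.** Take the circle of length $2\pi$ with arc-length distance and uniform measure. Then $\sigma_X=0$, $f=1/\pi$ on $(0,\pi)$, and
$$\psi_x(z,w)=\sum_{k\ge1}\frac{2\sin kx}{\pi k}\cos k(z-w).$$
The limit in [17] is zero. For $n=m$, Theorem 2 and Parseval's identity give
$$n^2\hat T\Rightarrow2\sum_{k\ge1}\frac{(\eta_k-\eta_k')^2}{k^2},$$
where the $\eta_k,\eta_k'$ are independent standard exponential variables.

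**Euclidean shapes.** Let $P$ be a measure on $\mathbb R^q$ with support of diameter $D$ and density at most $M$, and use the Euclidean metric. Suppose that the Poincaré inequality $\operatorname{Var}_Pg\le C_P\int|\nabla g|^2dP$ holds for Lipschitz $g$. This covers every density bounded above and away from zero on a bounded connected Lipschitz domain. We claim that
$$I_2^X\le C_PM\omega_qD^q,$$
where $\omega_q$ is the volume of the unit ball.

The function $g(z,x)=P\{w:|z-w|\le x\}$ satisfies $g(z',x)\le g(z,x+|z-z'|)$. It is therefore locally Lipschitz, and a.e.
$$|\nabla_zg|\le\partial_xg\le Mq\omega_qx^{q-1}.$$
Since $\int\partial_xg\,dP(z)=f(x)$ a.e., the Poincaré inequality gives $\sigma_X^2(x)\le C_PMq\omega_qx^{q-1}f(x)$. Dividing by $f$ and integrating proves the claim.

The Poincaré inequality also forces the support to be connected, so there are no gaps. Thus the finite case of Theorem 1 and Theorem 5 apply to all such shapes, without any analysis of their distance distributions.

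**Both covariances are needed.** The circle of length $2$ has distances uniform on $[0,1]$. So does the uniform measure on $[0,1]$ with the metric $2|y-y'|-|y-y'|^2$. The function $\sigma$ vanishes for the first space and not for the second. Hence $F=G$ does not imply that $\mathbb G_X$ and $\mathbb G_Y$ have the same law. The covariance stated in [17, Theorem 2.4] involves only $\mathcal X$. It is correct for isomorphic spaces, but under $F=G$ alone it must be replaced by the covariance of $\mathbb G$.
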